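# A short proof of the dense tuple theorem for d-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero proved that dense elementary chains of a fixed finite length, formed from models of a d-minimal theory, have a consistent and complete theory. He also proved that such a chain is definably complete and has its top model as open core. We prove this theorem directly from the definition of d-minimality, using only textbook model theory.

## 1. Introduction

An expansion $K$ of an ordered field is *definably complete* if every nonempty definable subset of $K$ that is bounded above has a supremum. It is *d-minimal* if, in addition, for every formula $\varphi(x,\bar y)$ there is $N$ such that each set $\varphi(K,\bar c)$ is the union of an open set and $N$ discrete sets. The *open core* of an ordered structure is the structure on the same set with a predicate for each definable open set, in any number of variables.

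Fix a d-minimal $K$ with language $L$ and complete theory $T$, and fix $n\ge 0$. A *tower* is a chain $A_0\prec\dots\prec A_n$ of models of $T$ in which all inclusions are proper and $A_0$ is dense in $A_n$. We view it as a structure with universe $A_n$, in the language $L_n$ that adds to $L$ predicates for $A_0,\dots,A_{n-1}$. The towers are the models of an $L_n$-theory $T^{nd}$.

**Theorem** (Fornasiero [F1, Theorem 1.2]).

1. *$T^{nd}$ is consistent and complete.*
2. *$A_n$ is the open core of the tower. More precisely:*
   - (a) *every open subset of $A_n^m$ definable in the tower is definable in $A_n$;*
   - (b) *every set definable in $A_n$ is a Boolean combination of open sets definable in $A_n$.*
3. *Every tower is definably complete.*

### Previous work

Completeness for dense pairs is due to Robinson [R] for real closed fields and to van den Dries [vdD] for o-minimal structures. Berenstein and Vassiliev [BV] treat geometric structures. For the open core of o-minimal dense pairs see [vdD, DMS], and for a general open core criterion see Boxall and Hieronymi [BH]. The geometric theory does not cover our case, because algebraic closure fails exchange in d-minimal theories that are not o-minimal.

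The simplest previous proof of the theorem known to me is Fornasiero's. It has two layers.

- The paper [F2] develops existential matroids and their dense pairs. It reaches towers by iteration, showing that a dense pair again carries an existential matroid.
- The paper [F1] verifies that [F2] applies. It draws on Hieronymi's definable Baire theorem [H], the definable Kuratowski–Ulam theorem [FS], and the fact that $K$ is not a definable image of a discrete set [F3]. It also uses statement 2(b), obtained from a structure theory of definable sets modelled on Miller's [M].

### What is new

The statement is Fornasiero's. The contribution here is a short proof that assumes none of the results above. It also needs no definable choice, monotonicity theorem, or dimension theory of definable sets. There are three simplifications.

- Two elementary arguments, Lemmas 2 and 3, replace the Baire, Kuratowski–Ulam and non-enumerability theorems.
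- Lagrange interpolation shows that each level of a saturated tower has infinite rank over the one below. One back-and-forth then handles all levels, with no iteration and no second matroid.
- Statement 2(b) is no longer an input. It follows at the end from a short argument about generic fibres.

Several ideas are borrowed. The closure operator in §3 is Fornasiero's, as is the idea that failure of the Baire property yields a dense and codense set [F3]. The use of "records" in Lemma 2 resembles the best approximations in [H]. Counting coefficients of polynomials in a new element comes from [vdD]. The back-and-forth follows the pattern of [vdD, BV, F2]. The use of boxes with generic endpoints in 2(a) comes from [BH].

### Conventions

Throughout, $M\models T$. Definable completeness is first-order, so it holds in $M$. Unless $L_n$ is mentioned, types and definability refer to $L$, and parameters are allowed. *Saturated* means $\omega$-saturated. *Intervals* are open and nonempty. Unions of parameter sets are written by juxtaposition, and $X_{\bar a}=\{\bar b:(\bar a,\bar b)\in X\}$. For $\bar e=(u_1,v_1,\dots,u_m,v_m)$, put $\operatorname{Box}(\bar e)=\prod_j(u_j,v_j)$.

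## 2. Thin sets

Call a subset of $M$ *thin* if it is definable and has empty interior. In a definable family, thinness is a definable condition on the parameters. Let $X'$ be the set of non-isolated points of $X$, and let $X^{(k)}$ be the $k$-th iterate of this operation.

**Lemma 1.** *For every definable family of thin subsets of $M$ there is $N$ such that $X^{(N)}=\emptyset$ for all members $X$. Consequently:*

- (a) *thin sets are nowhere dense, so closures and finite unions of thin sets are thin;*
- (b) *each point of a $C$-definable thin set is isolated in some $C$-definable set.*

*Proof.* We show by induction that a union $X$ of $N$ discrete sets has $X^{(N)}=\emptyset$. Each $x\in X$ has an open neighbourhood $V$ such that $V\setminus\{x\}$ misses one of the discrete sets. The inductive hypothesis, applied to $X\cap(V\setminus\{x\})$, gives $X^{(N-1)}\cap V\subseteq\{x\}$. So $x\notin X^{(N)}$.

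This gives the bound $N$ in $K$. For each formula the bound is a first-order statement, so it holds in $M$.

For (a), if $X$ is dense in an interval $J$, then $X\cap J\subseteq X^{(k)}$ for all $k$. For (b), each point of $X$ is isolated in some $X^{(k)}$. ∎

**Lemma 2.** *The union of an increasing definable family $(X_t)_{t>0}$ of thin sets is thin.*

*Proof.* We may assume that the $X_t$ are closed. We use induction on a number $N$ with $X_t^{(N)}=\emptyset$ for all $t$. The case $N=0$ is trivial. For $N>0$, the set $\bigcup_tX_t'$ is thin by induction.

Suppose that $\bigcup_tX_t$ is not thin. Then it contains a segment $I=[u,v]$, with $u<v$, that is disjoint from $\bigcup_tX_t'$. The sets $I\cap X_t$ have no limit points. By definable completeness, each nonempty definable subset of $I\cap X_t$ has a minimum and a maximum.

Order $I$ by time of arrival: put $x\lhd y$ if some $X_t$ contains $x$ but not $y$, or if $x$ and $y$ lie in the same sets $X_t$ and $x<y$. This is a definable linear order, and each $I\cap X_t$ is an initial segment of it.

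*Claim: every interval $J\subseteq I$ has a $\lhd$-first point $\mu J$.*

Choose $t$ with $D=J\cap X_t\neq\emptyset$. Call $x\in D$ a *record* if $x\lhd y$ for all $y\in D$ with $y<x$. Since $\min D$ is a record, there is a rightmost record $x$. If some $y\in D$ satisfied $y\lhd x$, the leftmost such $y$ would be a record to the right of $x$. So $x$ is $\lhd$-first in $D$, and hence in $J$. This proves the claim.

Letting $a<b$ range over $I$, define
$$S=\{\mu(a,b): a\lhd b\lhd\mu(a,b)\},\qquad S^*=\{\mu(a,b): b\lhd a\lhd\mu(a,b)\}.$$
In both cases $c=\mu(a,b)$ determines $a$ and $b$: they are the nearest $\lhd$-predecessors of $c$ on its left and on its right. Hence $S\cap S^*=\emptyset$.

Given an interval $(p,q)\subseteq I$, put
$$a=\mu(p,q),\qquad b=\mu(a,q),\qquad c=\mu(a,b).$$
Then $a\lhd b\lhd c$, so $c\in S\cap(p,q)$. Symmetrically, $S^*$ meets $(p,q)$. Thus $S$ is thin and dense in $I$, contradicting Lemma 1(a). ∎

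**Lemma 3.** *If $X\subseteq M^2$ is definable and has empty interior, then $\{a: X_a\text{ is not thin}\}$ is thin.*

*Proof.* For $t>0$ and $s\in M$, let
$$E(t,s)=\{a: (y,y+3/t)\subseteq X_a\text{ for some }y\text{ with }-t\le y\le s\}.$$
The set in question is the increasing union of the sets $E(t,t)$. By Lemma 2, it suffices to show that every $E(t,s)$ is thin.

Suppose this fails for some $t$, and let $r\ge -t$ be the infimum of those $s$ for which $E(t,s)$ is not thin. Then $E(t,r+1/t)$ has interior and $E(t,r-1/t)$ is nowhere dense, so their difference contains an interval $J$. Each $a\in J$ has a witness $y$ with $r-1/t<y\le r+1/t$. Hence $J\times(r+1/t,\,r+2/t)\subseteq X$, a contradiction. ∎

## 3. The pregeometry

For $C\subseteq M$, let $\operatorname{zcl}(C)$ be the union of the $C$-definable thin sets. This operator is monotone, has finite character, and contains definable closure. It has three further immediate properties.

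- **(Z1)** Partial elementary maps preserve the relation $b\in\operatorname{zcl}(C)$ and its negation.
- **(Z2)** If $b\notin\operatorname{zcl}(C)$, then $b$ is interior to every $C$-definable set $X$ containing it, because $X\setminus\operatorname{int}X$ is thin. So if $M$ is saturated and $C$ is finite, the realizations of $\operatorname{tp}(b/C)$ contain an interval.
- **(Z3)** If $M$ is saturated and $C$ is finite, then $M\setminus\operatorname{zcl}(C)$ is dense, because finitely many thin sets cannot cover an interval.

**Lemma 4.** *The operator $\operatorname{zcl}$ is a pregeometry on $M$. If $A=\operatorname{zcl}(A)$, then $A\preceq M$.*

*Proof. Exchange.* Let $a\in\operatorname{zcl}(Cb)\setminus\operatorname{zcl}(C)$. Since thinness is definable, there is a $C$-definable $X\subseteq M^2$ containing $(a,b)$ whose horizontal fibres are all thin. Then $X$ has empty interior. By Lemma 3, the $C$-definable set $\{x:X_x\text{ is not thin}\}$ is thin, so it omits $a$. Thus $X_a$ is thin, and $b\in\operatorname{zcl}(Ca)$.

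*Idempotence.* By finite character, it suffices to show for finite $C$ that $b\in\operatorname{zcl}(C)$ and $a\in\operatorname{zcl}(Cb)$ imply $a\in\operatorname{zcl}(C)$. By (Z1), we may assume $M$ is saturated. The point $b$ is isolated in a $C$-definable set $D$. By (Z3), choose $e\notin\operatorname{zcl}(Ca)$ so close to $b$ that $b$ is the unique point of $D$ nearest to $e$. Then $b$ is $Ce$-definable, so $a\in\operatorname{zcl}(Ce)$. Exchange now forces $a\in\operatorname{zcl}(C)$.

*Elementarity.* The set $A$ is definably closed, so it is a subfield. We apply the Tarski–Vaught test to a nonempty $A$-definable $X\subseteq M$. If $X$ is thin, then $X\subseteq A$. Otherwise, by definable completeness, $X$ contains a maximal interval. Its finite endpoints lie in the thin sets $X\setminus\operatorname{int}X$ or $\overline X\setminus X$, and hence in $A$. An interval with endpoints in $A\cup\{\pm\infty\}$ meets the subfield $A$. ∎

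From now on, independence, bases and rank refer to $\operatorname{zcl}$. We use two standard consequences of exchange. First, a well-ordered sequence is independent over $E$ if no term lies in the closure of $E$ and the earlier terms. Second:

- **(P)** If $B$ is independent over $F$ and $E\subseteq F$, then $F\cap\operatorname{zcl}(EB)\subseteq\operatorname{zcl}(E)$.

**Lemma 5.** *Let $M$ be saturated, $E\subseteq M$ finite, and $p(x)=a_0+a_1x+\dots+a_kx^k\in M[x]$. If $b\notin\operatorname{zcl}(E\bar a)$ and $p(b)\in\operatorname{zcl}(Eb)$, then $\bar a\subseteq\operatorname{zcl}(E)$.*

*Proof.* By (Z2) and (Z3), there are realizations $b_0,\dots,b_k$ of $\operatorname{tp}(b/E\bar a)$ that are independent over $E\bar a$, and in particular distinct. By (Z1), $p(b_j)\in\operatorname{zcl}(Eb_j)$ for each $j$. Lagrange interpolation gives $\bar a\subseteq\operatorname{zcl}(Eb_0\dots b_k)$. Now apply (P) with $F=E\bar a$. ∎

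## 4. Back and forth

For a tower $\mathcal A=(A_0\prec\dots\prec A_n)$, put $A_{-1}=\emptyset$. Closures are computed in $A_n$.

**Lemma 6.** *Let $\mathcal A$ be a saturated tower and $0\le i\le n$. Then:*

- (a) *$\operatorname{zcl}(A_i)=A_i$;*
- (b) *for every finite $C\subseteq A_n$, the set $A_i\setminus\operatorname{zcl}(A_{i-1}C)$ is dense in $A_n$.*

*Proof.* (a) A point of $\operatorname{zcl}(A_i)$ is isolated in an $A_i$-definable set. By density, the isolating interval can be chosen with endpoints in $A_0$. So the point is $A_i$-definable and lies in $A_i$.

(b) A finite union of thin sets is nowhere dense, so it cannot cover $A_0\cap J$ for any interval $J$. Saturation gives the case $i=0$.

Let $i\ge1$. Our set is invariant under translation by the dense set $A_0$, so we need only show that it is nonempty. Suppose it is empty. Then $A_i$ has finite rank over $A_{i-1}$. This rank is positive by (a), since $A_i\ne A_{i-1}$. Let $(b,\bar c)$ be a basis of $A_i$ over $A_{i-1}$.

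For an $L$-formula $\varphi$, let $Z_\varphi$ be the union of all thin sets of the form $\varphi(A_n,\bar d,b,\bar c)$ with $\bar d$ from $A_{i-1}$. The sets $Z_\varphi$ are $L_n$-definable over $b\bar c$, and they cover $A_i$. By saturation, finitely many of them do. Hence there is $k$ such that
$$A_i\subseteq\bigcup_{\bar d\in A_{i-1}^{\,k}}\operatorname{zcl}(\bar c\,\bar d\,b).$$

By the case $i=0$, choose $a_0,\dots,a_k\in A_0$ independent over $\bar c$. Then $\sum_ja_jb^j\in\operatorname{zcl}(\bar c\,\bar d\,b)$ for some $\bar d\in A_{i-1}^{\,k}$. Also $b\notin\operatorname{zcl}(\bar c\,\bar d\,\bar a)$, because $\bar d\bar a\subseteq A_{i-1}$. Lemma 5 gives $\bar a\subseteq\operatorname{zcl}(\bar c\,\bar d)$. This is impossible: over $\bar c$, the tuple $\bar a$ has rank $k+1$ and $\bar d$ has rank at most $k$. ∎

For the rest of this section, let $\mathcal A$ and $\mathcal B=(B_0\prec\dots\prec B_n)$ be saturated towers. They have the following extension property.

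- **(E)** Let $f$ be an $L$-elementary map from a finite subset of $A_n$ to $B_n$. Let $h\in A_n\setminus\operatorname{zcl}(\operatorname{dom}f)$ and $0\le i\le n$. Then $f$ extends to an $L$-elementary map sending $h$ into $B_i\setminus\operatorname{zcl}(B_{i-1}\cup\operatorname{ran}f)$.

Indeed, the image under $f$ of $\operatorname{tp}(h/\operatorname{dom}f)$ is realized in $B_n$. Its realizations contain an interval by (Z1) and (Z2), so Lemma 6(b) applies.

A *frame* in $\mathcal A$ is a sequence $(G_0,\dots,G_n)$ of finite sets such that each $G_i\subseteq A_i$ is independent over $A_{i-1}$. We write $G$ both for the frame and for its union. Frames have two properties.

- **(F1)** $G$ is independent, and $A_i\cap\operatorname{zcl}(G)=\operatorname{zcl}(G_0\dots G_i)$ for $0\le i\le n$.
- **(F2)** For finite $C\subseteq A_n$, every frame extends to a frame $H$ with $C\subseteq\operatorname{zcl}(H)$.

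For (F1), list the elements of $G$ level by level. This shows that $G_{i+1}\dots G_n$ is independent over $A_i$ for every $i\ge-1$. Now use (P) and Lemma 6(a). For (F2), extend each $G_i$ to a basis of $A_i$ over $A_{i-1}$. These bases together span $A_n$, so finite character gives $H$.

Call an $L$-elementary map $f$ from a finite subset of $A_n$ to $B_n$ *good* if there is a frame $G$ in $\mathcal A$ such that
$$G\subseteq\operatorname{dom}f\subseteq\operatorname{zcl}(G)\quad\text{and}\quad(fG_0,\dots,fG_n)\text{ is a frame in }\mathcal B.$$

**Proposition 7.** *Good maps are $L_n$-elementary.*

*Proof.* By (Z1), the inverse of a good map is good. Let $f$ be good, with frame $G$. For $x\in\operatorname{dom}f$, properties (F1) and (Z1) give
$$x\in A_i\iff x\in\operatorname{zcl}(G_0\dots G_i)\iff fx\in\operatorname{zcl}(fG_0\dots fG_i)\iff fx\in B_i.$$
Every $L_n$-formula is equivalent to one in which the new predicates are applied only to variables. So, by back-and-forth, it suffices to extend $f$ to a good map defined at a given $b\in A_n$.

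By (F2), extend $G$ to a frame $H$ with $b\in\operatorname{zcl}(H)$. Add the elements of $H\setminus G$ to the frame and to the domain one at a time. Since $H$ is independent, each new $h\in H_i$ lies outside the closure of the current domain. Applying (E) at level $i$ keeps the map good.

Once the domain contains $H$, extend $L$-elementarily to $b$ by saturation. The result is good, with frame $H$. ∎

## 5. Proof of the theorem

### Part 1

*Completeness.* Any two towers have saturated elementary extensions. The empty map between these is good, because $T$ is complete. By Proposition 7, the towers are elementarily equivalent.

*Consistency.* Let $J$ be an interval in a model $M$ of $T$. By Lemma 1(a) and compactness, some elementary extension has a point of $J$ outside $\operatorname{zcl}(M)$.

Build an elementary chain by repeating this step, taking unions at limit stages. First add $n$ such points $b_1,\dots,b_n$. Then perform $\omega$ rounds, each of which successively adds a point to every interval of the model present at the start of that round. Let $M^*$ be the union of the chain, and let $D$ be the set of points chosen in these rounds.

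By construction, $D$ is dense in $M^*$ and $Db_1\dots b_n$ is independent. By Lemma 4, the sets $A_i=\operatorname{zcl}(Db_1\dots b_i)$, computed in $M^*$, form a tower. ∎

### Part 2(a)

Let $U\subseteq A_n^m$ be open and $L_n$-definable over a finite set $C$. For each $L$-formula $\psi$, the statement $\exists\bar y\,\forall\bar x\,(\bar x\in U\leftrightarrow\psi(\bar x,\bar y))$ is first-order. So we may assume that the tower is saturated. By (F2), enlarge $C$ so that $G\subseteq C\subseteq\operatorname{zcl}(G)$ for some frame $G$.

By compactness, it suffices to show that if $\bar a\in U$ and $\bar a'$ has the same $L$-type over $C$, then $\bar a'\in U$.

By Lemma 6(b), choose $\bar e$ independent over $A_{n-1}C\bar a$ with
$$\bar a\in\operatorname{Box}(\bar e)\subseteq U.$$
Start with the map that fixes $C$ and sends $\bar a$ to $\bar a'$, and apply (E) at level $n$ to each coordinate of $\bar e$ in turn. This sends $\bar e$ to a tuple $\bar e'$ that is independent over $A_{n-1}C$ and satisfies $\bar a'\in\operatorname{Box}(\bar e')$.

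The restriction of this map to $C\bar e$ is good, as we see by adding $\bar e$ to $G_n$. By Proposition 7, $\operatorname{Box}(\bar e')\subseteq U$. Hence $\bar a'\in U$. ∎

### Part 3

Let $Y\subseteq A_n$ be nonempty, bounded above and $L_n$-definable. The set $\bigcup_{y\in Y}(-\infty,y)$ is open, so it is $L$-definable by 2(a). It therefore has a supremum, which is also the supremum of $Y$. ∎

### Part 2(b)

This part concerns only $T$. We work in a saturated $M\models T$.

**Lemma 8.** *Let $C$ be finite, $Y\subseteq M^{r+s}$ be $C$-definable, and $\bar g\in M^r$ be independent over $C$. Then $(\overline Y)_{\bar g}=\overline{Y_{\bar g}}$.*

*Proof.* It suffices to treat $r=1$ and then take fibres one coordinate at a time. The inclusion $\supseteq$ is clear.

Suppose $\bar b\notin\overline{Y_g}$. By (Z3), choose $\bar e$ independent over $Cg$ such that $\operatorname{Box}(\bar e)$ contains $\bar b$ and misses $Y_g$. By (P), $g\notin\operatorname{zcl}(C\bar e)$. By (Z2), $\operatorname{Box}(\bar e)$ misses $Y_x$ for all $x$ near $g$. So $(g,\bar b)\notin\overline Y$. ∎

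We show that every $\emptyset$-definable $X\subseteq M^m$ is a finite union of differences of $\emptyset$-definable closed sets. This suffices: such a representation holds in every model of $T$, and parameters are handled by taking fibres.

Let $\bar a\in X$. After permuting coordinates, write $\bar a=(\bar g,\bar b)$ with $\bar g$ independent and $\bar b\subseteq\operatorname{zcl}(\bar g)$. By Lemma 1(b), $\bar b$ is isolated in a product of $\bar g$-definable sets. Write this product as $W_{\bar g}$ with $W$ definable over $\emptyset$, and put $Y=X\cap W$.

Then $\bar b$ is isolated in $Y_{\bar g}$, so it lies outside the closure of $\overline{Y_{\bar g}}\setminus Y_{\bar g}$. Let $F$ be the closure of $\overline Y\setminus Y$. Two applications of Lemma 8 show that $F_{\bar g}$ is the closure of $\overline{Y_{\bar g}}\setminus Y_{\bar g}$. Hence
$$\bar a\in\overline Y\setminus F\subseteq Y\subseteq X.$$
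Thus $X$ is a union of differences of $\emptyset$-definable closed sets. By saturation, finitely many suffice. This completes the proof of the theorem. ∎

## References

[BH] G. Boxall and P. Hieronymi, *Expansions which introduce no new open sets*, J. Symbolic Logic 77 (2012), 111–121.

[BV] A. Berenstein and E. Vassiliev, *On lovely pairs of geometric structures*, Ann. Pure Appl. Logic 161 (2010), 866–878.

[DMS] A. Dolich, C. Miller and C. Steinhorn, *Structures having o-minimal open core*, Trans. Amer. Math. Soc. 362 (2010), 1371–1411.

[vdD] L. van den Dries, *Dense pairs of o-minimal structures*, Fund. Math. 157 (1998), 61–78.

[F1] A. Fornasiero, *D-minimal structures*, version 20, arXiv preprint, July 2021.

[F2] A. Fornasiero, *Dimensions, matroids, and dense pairs of first-order structures*, Ann. Pure Appl. Logic 162 (2011), 514–543.

[F3] A. Fornasiero, *Definably complete structures are not pseudo-enumerable*, Arch. Math. Logic 50 (2011), 603–615.

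[FS] A. Fornasiero and T. Servi, *Definably complete Baire structures*, Fund. Math. 209 (2010), 215–241.

[H] P. Hieronymi, *An analogue of the Baire category theorem*, J. Symbolic Logic 78 (2013), 207–213.

[M] C. Miller, *Tameness in expansions of the real field*, in: Logic Colloquium '01, Lecture Notes in Logic 20 (2005), 281–316.

[R] A. Robinson, *Solution of a problem of Tarski*, Fund. Math. 47 (1959), 179–204.
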